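# Hyperdeterminants generate the ideals of secant varieties of osculating varieties of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choe constructed hyperdeterminantal equations of degree $q+1$ for the $q$-secant variety of the $k$-osculating variety of a curve. He showed that they span all equations of that degree, and asked whether they generate the ideal. We prove that they do, for all $q$, $k$ and every genus, under an explicit bound on the degree of the curve. We also prove that the resolution is linear for any prescribed number of steps. The bound is sharp for rational curves. For tangent developable surfaces we prove Park's conjecture on property $N_p$, with a better bound. Finally, we determine the length of the linear strand up to a bounded error.

## 1. Introduction

We work over $\mathbb C$. Let $C$ be a smooth projective curve of genus $g$, embedded by a very ample line bundle $L$ of degree $d$, and put $V=H^0(L)$. Fix $q,k\ge1$. Let
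$$\Sigma=\sigma_q\tau^kC\subseteq\mathbb PV$$
be the closure of the union of the spans of the divisors $(k+1)(z_1+\dots+z_q)$, with the $z_i$ distinct. For $q=k=1$ this is the tangent developable $\tau C$.

Let $I\subset\operatorname{Sym}V$ be the ideal of $\Sigma$, and put $K_{n,j}(I)=\operatorname{Tor}_n(I,\mathbb C)_{n+j}$. One has $I_q=0$. We say that $\Sigma$ satisfies $N_{q+1,p}$ if
$$K_{n,j}(I)=0\qquad\text{for } n\le p-1,\ j\ge q+2 .$$
Thus $N_{q+1,1}$ means that $I$ is generated in degree $q+1$.

### Previous results

A factorization $L=L_1\otimes\dots\otimes L_{2k+2}$ gives a tensor of linear forms $T:\bigotimes_j H^0(L_j)\to V$. Its Cayley hyperdeterminants of size $q+1$ are the forms
$$\prod_{j=1}^{2k+2}\det\big(s^{j}_a(x_b)\big)_{0\le a,b\le q}\in\operatorname{Sym}^{q+1}V,\qquad s^j_a\in H^0(L_j).$$

**Theorem** (Choe [C, Theorems 1.1 and 1.4]). *These forms lie in $I_{q+1}$. If $d\ge(2k+2)(2g+q)$, they span $I_{q+1}$ for a suitable factorization.*

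Choe also proved that $K_{p,q+1}(I)\neq0$ for $d\ge(2k+1)(g+p+q)+\operatorname{gon}^q(C)$, where $\operatorname{gon}^q(C)$ is the least degree of a $q$-dimensional linear series. In [C, §5.1] he asks whether $I$ is generated in degree $q+1$ for $d\gg0$, and how fast the length of the linear strand grows.

The other results I know of concern special cases.

- For ordinary secant varieties ($k=0$), Ein–Niu–Park [ENP] proved $N_{q+1,p}$ for $d\ge 2g+2q+p-1$. Determinantal generation is due to Agostini–Park [AP] and Choe [C].
- For $g=0$ and $q=k=1$, Aprodu–Farkas–Papadima–Raicu–Weyman [AFPRW] proved $N_{2,p}$ for $d\ge2p+3$. This implies Green's conjecture for general curves.
- For $g\ge1$ and $q=k=1$, Park [P] proved arithmetic normality for $d\ge4g+3$. He conjectured $N_{2,p}$ for $d\ge4g+3+(g+2)p$ ([P, Conjecture 4.7], as stated in [C, §5.1]).
- For $g=0$ and $q=1$, the equations were studied by Weyman [W1, W2]. The quadrics are known to cut out $\Sigma$ as a set for $d>4k$; see Massri [M].

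### New results

**Theorem A.** *Let $g\ge1$ and $p\ge1$. If*
$$d\ \ge\ (2k+1)(3q+p)+(2k+2)(2q+p)(g-1)+g,$$
*then $\sigma_q\tau^kC$ satisfies $N_{q+1,p}$, and $I$ is $(3q+1)$-regular.*

**Theorem B.** *Let $g=0$ and $p\ge1$. Then $\sigma_q\tau^kC$ satisfies $N_{q+1,p}$ if*
$$d\ \ge\ (k+1)p+(3k+2)q-2,$$
*and it fails $N_{q+1,p}$ when $d$ is one less than this bound. Moreover, if $d\ge(3k+2)q-2$, then $K_{n,j}(I)=0$ unless $j\in\{q+1,\,2q+1,\,2q+2\}$.*

For $p=1$, both bounds for $N_{q+1,p}$ are at least $(2k+2)(2g+q)$. Choe's theorem therefore gives the following.

**Corollary.** *Suppose that $d$ satisfies the bound of Theorem A or B with $p=1$. Then the whole ideal of $\sigma_q\tau^kC$ is generated by the hyperdeterminants of size $q+1$ of a single $(2k+2)$-way tensor of linear forms.*

For $k=1$ we obtain bounds that are linear in all the parameters.

**Theorem C.** *Let $g\ge1$ and $p\ge1$. Then $\sigma_q\tau C$ satisfies $N_{q+1,p}$ if $d\ge5g+10q+3p-5$. The tangent developable $\tau C$ satisfies $N_{2,p}$ already if*
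$$d\ge5g+3p+2 .$$

Park's conjectured bound exceeds $5g+3p+2$ by $(g-1)(p-1)$, so his conjecture follows.

**Theorem D.** *Let $g\ge0$ and $p\ge0$.*

1. *If $K_{p,q+1}(I)\ne0$, then $h^0(L)-1\ge(k+1)(p+2q)$.*
2. *If $d\ge(k+1)(p+2q)+(3k+5)g$, then $K_{p,q+1}(I)\neq0$.*

So the linear strand has length $d/(k+1)+O(1)$ as $d\to\infty$. The previous lower bound was $d/(2k+1)+O(1)$.

The case $q=k=1$ of Theorem B is the theorem of [AFPRW]. In view of Weyman's work, I also claim no priority for its case $q=p=1$. I do not claim that the bounds in positive genus are optimal. The Corollary does not extend to higher dimension, since tangent varieties of Veronese surfaces need cubic generators [OR].

### Method

Following Voisin [V] and Ein–Lazarsfeld [EL], we compute syzygies on symmetric products $C_m$. The main new step is Theorem 3.4. It shows that the sheafified Koszul complex of $I$ resolves an exterior power of an explicit vector bundle $\mathcal Q$ of residues.

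The local freeness of $\mathcal Q$ is a form of Terao's theorem on Coxeter multiarrangements of type A [T], and its description by residues is dual to the integral formulas in [FWY]. We prove what we need about $\mathcal Q$ directly.

## 2. Notation

Let $\pi:C^m\to C_m$ be the quotient by $\mathfrak S_m$, and let $\Delta=\sum_{i<j}\Delta_{ij}\subset C^m$ be the big diagonal. Alternating functions form a line bundle $\mathcal O(-\delta)$ on $C_m$. Its square is the ideal of the discriminant, which pulls back to $\mathcal O(-2\Delta)$.

For a line bundle $M$ on $C$, let $S_M$ be the descent of $M^{\boxtimes m}$ to $C_m$, and put
$$N_M=S_M(-\delta),\qquad \mathcal L_M=S_M(-(2k+2)\delta).$$
Let $D\subset C\times C_m$ be the universal divisor and $\operatorname{pr}:C\times C_m\to C_m$ the projection. The fibre of $D$ over $z\in C$ is $X_z=z+C_{m-1}$, and $\mathcal O(X_z)=S_{\mathcal O(z)}$. The class $h$ of $X_z$ is ample. Let $\theta$ be the pullback of the theta class of the Jacobian; it is nef. Write $\omega=\omega_C$, and write $\equiv$ for algebraic equivalence.

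We use the following standard facts (see [ACGH], [ENP]):
$$H^j(S_M)=\operatorname{Sym}^{m-j}H^0(M)\otimes{\textstyle\bigwedge^j}H^1(M),\qquad H^j(N_M)={\textstyle\bigwedge^{m-j}}H^0(M)\otimes\operatorname{Sym}^jH^1(M),\tag{2.1}$$
$$T_{C_m}=\operatorname{pr}_*\mathcal O_D(D),\qquad \omega_{C_m}=N_\omega,\qquad\delta\equiv(m+g-1)h-\theta.\tag{2.2}$$
Under the addition map $C_a\times C_b\to C_{a+b}$, the class $\delta$ pulls back to $\delta_1+\delta_2+D_{12}$. Here $D_{12}$ is the divisor of pairs with a common point.

An exact sequence $0\to B\to A\to Q\to0$ of vector bundles gives exact sequences
$$0\to\operatorname{Sym}^rB\to\dots\to{\textstyle\bigwedge^{r-b}}A\otimes\operatorname{Sym}^bB\to\dots\to{\textstyle\bigwedge^r}A\to{\textstyle\bigwedge^r}Q\to0.\tag{2.3}$$

## 3. The sheafified Koszul complex

### 3.1. Definition

Call a function $f$ on $C^m$ *null* at $(x_1,\dots,x_m)$ if $f\in(t_1^{k+1},\dots,t_m^{k+1})$, where $t_i$ is a local parameter at $x_i$. Equivalently, $\partial^\beta f$ vanishes at that point for all $\beta\in\{0,\dots,k\}^m$.

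For $a\ge0$, let $\mathcal F^a_m\subseteq\mathcal O_{C_m}$ consist of the symmetric functions that are null at every point with fewer than $a$ distinct coordinates. Thus $\mathcal F^0_m=\mathcal O$, $\mathcal F^1_m=\mathcal O$ for $m\ge1$, and $\mathcal F^a_m=0$ for $a>m$.

These ideals are coherent. For a surjection $\phi:\{1,\dots,m\}\to\{1,\dots,s\}$, let $Z_\phi\subset C^s\times C^m$ be the flat family over $C^s$ with fibres $\prod_i(k+1)z_{\phi(i)}$. It is finite over $C_m$, and a function on it vanishes if and only if it vanishes on all these fibres. So $\mathcal F^a_m$ is the kernel of the $\mathcal O$-linear map $\rho^a_m$ given by restriction to all $Z_\phi$ with $s<a$.

A form in $\operatorname{Sym}^mV=H^0(C_m,S_L)$ vanishes on the span of a divisor $Z$ exactly when it vanishes on the scheme $Z^m\subset C^m$. Hence
$$I_m=H^0(C_m,\mathcal F^{q+1}_m\otimes S_L).\tag{3.1}$$

**Lemma 3.1.** $\mathcal F^m_m=\mathcal O(-(2k+2)\delta)$ *for $m\geq1$.*

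*Proof.* Near a point of $\Delta_{12}$, use the same coordinate on the first two factors and put $\alpha=t_1-t_2$. If $\alpha^{2k+2}$ divides $f$, then $f$ is null along $\Delta_{12}$.

Conversely, at a general point of $\Delta_{12}$, a nonzero symmetric $f$ equals $\alpha^{2n}u$ with $u$ a unit. There $\partial_1^n\partial_2^nf=\pm(2n)!\,u\ne0$. So $f$ can be null only if $n\ge k+1$. ∎

Let $e_1,\dots,e_m$ be the basis of the permutation representation $\mathbb C^m$. Define $\epsilon:\mathbb C^m\to\mathbb C$ by $\epsilon(e_i)=1$, and put $W=\ker\epsilon$. Contraction with $\epsilon$ is a differential $\partial$ on the sheaves
$$\mathcal K_{m,i}=\pi_*\big(\mathcal O_{C^m}\otimes{\textstyle\bigwedge^i}\mathbb C^m\big)^{\mathfrak S_m}.$$
The resulting complex $\mathcal K_m$ is exact for $m\geq1$.

A section $\sum_Jf_Je_J$ of $\mathcal K_{m,i}$ is determined by $f_{\{1,\dots,i\}}$. This function is alternating in the first $i$ variables and symmetric in the others. Using the addition map $C_i\times C_{m-i}\to C_m$, define
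$$\mathcal K^a_{m,i}=\operatorname{add}_*\big(\mathcal O(-\delta)\boxtimes\mathcal F^a_{m-i}\big)\subseteq\mathcal K_{m,i}.$$
In other words, each $f_J$ must satisfy the condition defining $\mathcal F^a$ in the variables outside $J$.

If a tuple has fewer than $a$ distinct coordinates, so does every subtuple. So these sheaves form subcomplexes $\mathcal K_m=\mathcal K^0_m\supseteq\mathcal K^1_m\supseteq\cdots$. The complex $\mathcal K_m^a$ lives in degrees $0\le i\le m-a$. By (3.1), $H^0(\mathcal K^{q+1}_m\otimes S_L)$ is the degree $m$ part of the Koszul complex of $I$, with terms $\bigwedge^iV\otimes I_{m-i}$.

### 3.2. The residue bundle

Differentiation along $C$ gives an $\mathcal O_{C_m}$-linear map of vector bundles
$$\operatorname{pr}_*\big(\mathcal O(kD)/\mathcal O\big)\longrightarrow\operatorname{pr}_*\big(\omega((k+1)D)/\omega\big).\tag{3.2}$$
The ranks are $km$ and $(k+1)m$. The map is injective on every fibre, because the derivative of a function with a pole has a pole. So its cokernel $\widetilde{\mathcal Q}$ is a vector bundle of rank $m$.

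The sum of the residues is a map $\widetilde{\mathcal Q}\to\mathcal O$. Let $\mathcal Q$ be its kernel. The logarithmic derivative of a local equation of $D$ defines a section $E$ of $\widetilde{\mathcal Q}$ with residue sum $m$. Hence $\widetilde{\mathcal Q}=\mathcal Q\oplus\mathcal O E$, and $\mathcal Q$ is a vector bundle of rank $m-1$.

On $C^m\setminus\Delta$, the residues at $x_1,\dots,x_m$ identify $\pi^*\widetilde{\mathcal Q}$ equivariantly with $\mathcal O\otimes\mathbb C^m$. Under this identification $E=\sum e_i$, and $\pi^*\mathcal Q$ becomes a sheaf of rational sections of $\mathcal O\otimes W$.

**Lemma 3.2.** *Let $W'\subset W$ be the subspace fixed by the transposition $(12)$. Near a general point of $\Delta_{12}$,*
$$\pi^*\mathcal Q=\mathcal O\cdot\alpha^{-2k-1}(e_1-e_2)\ \oplus\ \mathcal O\otimes W'.$$

*Proof.* The principal parts at $x_i$, for $i\ge3$, contribute $\mathcal Oe_i$. Put $y=t-(t_1+t_2)/2$. The principal parts along $x_1+x_2$ have the basis
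$$\frac{y^j\,dy}{(y^2-\alpha^2/4)^{k+1}},\qquad0\le j\le2k+1 .$$
For even $j$, the two residues are opposite. They are constant multiples of $\alpha^{j-2k-1}$, and for $j=0$ the constant is $\pm\binom{2k}{k}\neq0$.

For odd $j$, the two residues are equal. Their sum is $0$ if $j<2k+1$ and $1$ if $j=2k+1$.

So $\pi^*\widetilde{\mathcal Q}$ has the basis $\alpha^{-2k-1}(e_1-e_2),\ e_1+e_2,\ e_3,\dots,e_m$. Now take the kernel of $\epsilon$. ∎

**Proposition 3.3.** *Let $1\le a\le m$ and $r=m-a$. The kernel of $\partial$ on $\mathcal K^a_{m,r}$ is the vector bundle*
$$\mathcal Z^a_m={\textstyle\bigwedge^r}\mathcal Q\otimes\mathcal O(-(2k+2)\delta).$$

*Proof.* By Lemma 3.1, the kernel consists of the invariant sections $w=\sum f_Je_J$ of $\mathcal O\otimes\bigwedge^rW$ such that $f_J$ vanishes to order $2k+2$ along $\Delta_{ij}$ whenever $i,j\notin J$. The sheaf $\mathcal Z^a_m$ consists of the invariant sections of $(\bigwedge^r\pi^*\mathcal Q)(-(2k+2)\Delta)$.

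For an invariant rational section $w$, membership in either sheaf is decided in codimension one. The two conditions agree away from $\Delta$, so it suffices to compare them at a general point of $\Delta_{12}$. Write
$$w=(e_1-e_2)\wedge w_1+w_2,$$
where $w_1$ and $w_2$ take values in the exterior algebra of $W'$.

Forgetting the first two coordinates kills $e_1-e_2$ and maps $W'$ isomorphically onto $\mathbb C^{m-2}$. So the first condition says that $w_1$ is regular and $\alpha^{2k+2}\mid w_2$. By Lemma 3.2, the second says that $\alpha\mid w_1$ and $\alpha^{2k+2}\mid w_2$. These are equivalent, because $w_1$ changes sign under $(12)$. ∎

For $a=1$ the kernel is isomorphic to $\mathcal K_{m,m}=\mathcal O(-\delta)$. Therefore
$$\det\mathcal Q=\mathcal O((2k+1)\delta).\tag{3.3}$$

### 3.3. Exactness

Below, a bound on depth is meant at every closed point.

**Theorem 3.4.** *For all $m,a\ge0$, the complex $\mathcal K^a_m$ has no homology outside degree $m-a$. If $1\le a\le m$, then $\operatorname{depth}\mathcal F^a_m\ge a$.*

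*Proof.* For $a\ge m$ there is at most one term, and Lemma 3.1 gives the depth. For $a\le1$ and $m\geq1$, use the exactness of $\mathcal K_m$. So assume $2\le a<m$, and argue by induction on $m$.

**Step 1. The homology in degrees other than $m-a$ is supported on the curve $\{mz:z\in C\}$.**

Any other point of $C_m$ is a sum of two divisors with disjoint supports and degrees $m',m''\ge1$. The addition map is étale on the open set of such pairs. There $\mathcal K_m$ pulls back to $\mathcal K_{m'}\boxtimes\mathcal K_{m''}$, and the numbers of distinct coordinates in the two groups of variables add.

So the pullback of $\mathcal K^a_m$ is the common kernel of the maps induced by $\rho^b\boxtimes\rho^c$, for $b,c\ge1$ with $b+c=a+1$. This kernel is
$$\bigcap_{b+c=a+1}\big(\mathcal K^b_{m'}\boxtimes\mathcal K_{m''}+\mathcal K_{m'}\boxtimes\mathcal K^c_{m''}\big)=\sum_{b+c=a}\mathcal K^b_{m'}\boxtimes\mathcal K^c_{m''}.$$
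On products of affine open sets this is an identity between tensor products of filtered vector spaces, and it is checked by splitting the two filtrations.

The right side has a filtration whose quotients are
$$\mathcal K^a_{m'}\boxtimes\mathcal K^0_{m''}\qquad\text{and}\qquad(\mathcal K^b_{m'}/\mathcal K^{b+1}_{m'})\boxtimes\mathcal K^{a-b}_{m''}\quad(0\le b<a).$$
By induction and the long exact sequence, $\mathcal K^b_{m'}/\mathcal K^{b+1}_{m'}$ has homology only in degree $m'-b$. By Künneth, every quotient above has homology only in degree $m-a$.

**Step 2. A depth argument.** This is the argument of the Peskine–Szpiro acyclicity lemma [PS]. Put $r=m-a$ and consider the complex
$$T_\bullet:\qquad0\to\mathcal Z^a_m\to\mathcal K^a_{m,r}\to\dots\to\mathcal K^a_{m,1}\to\mathcal O,$$
with $T_0=\mathcal O$ and $T_{r+1}=\mathcal Z^a_m$.

We have $\operatorname{depth}T_i\ge i+a-1$ for all $i$. At the two ends this holds because the sheaves are locally free, by Proposition 3.3. For $1\le i\le r$, the sheaf $T_i$ is a finite direct image of $\mathcal O_{C_i}(-\delta)\boxtimes\mathcal F^a_{m-i}$, which has depth at least $i+a$ by induction.

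Let $G_i=\operatorname{coker}(T_{i+1}\to T_i)$. We show by descending induction that $\operatorname{depth}G_i\ge i+a-1$, starting from $G_{r+1}=T_{r+1}$.

Suppose this holds for some $i\ge1$. Then $G_i$ has depth at least $2$, so it has no nonzero subsheaf supported on a curve. By Step 1, its subsheaf $H_i(T_\bullet)$ vanishes. Hence $0\to G_i\to T_{i-1}\to G_{i-1}\to0$ is exact, and the depth lemma gives the bound for $G_{i-1}$.

So $T_\bullet$ is exact in positive degrees, and the ideal $\mathcal F'=\partial\mathcal K^a_{m,1}\subseteq\mathcal F^a_m$ satisfies
$$\operatorname{depth}\mathcal F'\ge a,\qquad\operatorname{depth}\mathcal O/\mathcal F'\ge a-1.$$
It remains to prove $\mathcal F'=\mathcal F^a_m$. By Step 1, the subsheaf $\mathcal F^a_m/\mathcal F'$ of $\mathcal O/\mathcal F'$ is supported on a curve. It therefore vanishes if $a\ge3$.

**Step 3. The equality $\mathcal F'=\mathcal F^2_m$ for $m\ge3$.**

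The question is analytic-local at a point $mz$, so we may take $C=\mathbb A^1$. Then $\mathcal F'\subseteq\mathcal F^2_m$ are homogeneous ideals of $\mathbb C[t_1,\dots,t_m]^{\mathfrak S_m}$. Pair this ring with $\mathbb C[y_1,\dots,y_m]^{\mathfrak S_m}$ by
$$\langle f,P\rangle=(P(\partial_t)f)(0).$$
The pairing is perfect in each degree. We must show that $P\perp\mathcal F'$ implies $P\perp\mathcal F^2_m$.

The ideal $\mathcal F'$ contains the symmetrization of every multiple of $(t_{m-1}-t_m)^{2k+2}$. Since $P$ is symmetric, it follows that $(\partial_{y_1}-\partial_{y_2})^{2k+2}P=0$. Put $s=y_1+y_2$ and $u=y_1y_2$. As a polynomial in $s,u,y_3,\dots,y_m$, the polynomial $P$ then has degree at most $k$ in $u$.

Write $P=\Phi(\varepsilon_1,\dots,\varepsilon_m)$ in the elementary symmetric polynomials, and let $\varepsilon'_j$ be those of $y_3,\dots,y_m$. Then
$$\varepsilon_j=\varepsilon'_j+s\varepsilon'_{j-1}+u\varepsilon'_{j-2}.$$
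Let $n$ be the total degree of $\Phi$ in $\varepsilon_2,\dots,\varepsilon_m$, and let $\Phi_n$ be its part of that degree. The coefficient of $u^n$ in $P$ is
$$\Phi_n(s+\varepsilon_1',\,1,\,\varepsilon'_1,\dots,\varepsilon'_{m-2}).$$
This is nonzero, because $s,\varepsilon'_1,\dots,\varepsilon'_{m-2}$ are algebraically independent. Hence $n\le k$.

So $P$ is a sum of terms $\varepsilon_1^jR$, where $R$ has degree at most $k$ in each $y_i$. If $f\in\mathcal F^2_m$, then $R(\partial_t)f$ vanishes on the line $t_1=\dots=t_m$. The operator $\varepsilon_1(\partial_t)$ differentiates along that line. Thus $\langle f,P\rangle=0$. ∎

## 4. Syzygies as cohomology

For $m\ge q+1$, define a vector bundle on $C_m$ by
$$\mathcal E_m={\textstyle\bigwedge^{m-q-1}}\mathcal Q\otimes\mathcal L_L\ \cong\ {\textstyle\bigwedge^q}\mathcal Q^*\otimes N_L .\tag{4.1}$$
The isomorphism follows from (3.3). For $p\ge0$, consider the condition
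$$(*_p)\qquad H^i(C_m,\mathcal E_m)=0\quad\text{whenever } i\ge1\text{ and } q+1\le m\le i+q+p.$$

**Theorem 4.1.** *One always has $K_{n,q+1}(I)=H^0(\mathcal E_{n+q+1})$. If $H^1(L)=0$ and $(*_0)$ holds, then*
$$K_{n,\,q+1+i}(I)=H^i(C_{m},\mathcal E_{m}),\qquad m=n+q+1+i,$$
*for all $n,i\ge0$. In particular, $H^1(L)=0$ and $(*_p)$ together imply $N_{q+1,p}$.*

*Proof.* Put $r=m-q-1$. By Proposition 3.3 and Theorem 3.4, the sequence
$$0\to\mathcal E_m\to\mathcal K^{q+1}_{m,r}\otimes S_L\to\dots\to\mathcal K^{q+1}_{m,1}\otimes S_L\to\mathcal F^{q+1}_m\otimes S_L\to0\tag{4.2}$$
is exact. The first claim follows from the left exactness of $H^0$.

If $H^1(L)=0$, then (2.1) gives
$$H^j(\mathcal K^{q+1}_{m,i}\otimes S_L)={\textstyle\bigwedge^i}V\otimes H^j(\mathcal F^{q+1}_{m-i}\otimes S_L).$$
We claim that $\mathcal F^{q+1}_m\otimes S_L$ has no higher cohomology. By induction on $m$, the $r$ middle terms of (4.2) have none. So for $j\ge1$,
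$$H^j(\mathcal F^{q+1}_m\otimes S_L)=H^{j+r}(\mathcal E_m),$$
and this vanishes by $(*_0)$.

Thus (4.2) is an acyclic resolution of $\mathcal E_m$. Its complex of global sections is the degree $m$ part of the Koszul complex of $I$. ∎

## 5. Proofs of Theorems A and C

For a coherent sheaf $\mathcal N$, let $\operatorname{amp}\mathcal N$ be the least $c\ge0$ such that $H^i(\mathcal N)=0$ for all $i>c$. Let $\mathcal N$ be a vector bundle on $C_m$, let $P$ be a line bundle on $C$, and let $n\in\mathbb Z$. The Leray spectral sequence for the projection to $C$ gives
$$\operatorname{amp}\,(P\boxtimes\mathcal N)(nD)\le1+\max_{z\in C}\operatorname{amp}\mathcal N(nX_z).\tag{5.1}$$

### 5.1. A vanishing that is uniform in $m$

**Lemma 5.1.** *If $d\ge2g-1+(k+1)q$, then $H^i(\mathcal E_m)=0$ for all $i>2q$ and all $m$.*

*Proof.* Dualizing (3.2) by the residue pairing gives
$$0\to\widetilde{\mathcal Q}^*\to\operatorname{pr}_*\mathcal O_{(k+1)D}\to\operatorname{pr}_*(\omega|_{kD})\to0.\tag{5.2}$$
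Suppose that $\operatorname{amp}\mathcal N(-nX_z)\le c$ for all $z$ and all $0\le n\le k+1$. Apply (5.1) to the sequences
$$0\to P(-nD)\to P\to P|_{nD}\to0 .$$
It shows that the last two terms of (5.2), tensored with $\mathcal N$, have $\operatorname{amp}\le c+1$. So $\operatorname{amp}(\widetilde{\mathcal Q}^*\otimes\mathcal N)\le c+2$.

By (2.1) and induction on $s$, we get
$$\operatorname{amp}\big((\widetilde{\mathcal Q}^*)^{\otimes s}\otimes N_M\big)\le2s\qquad\text{if }\deg M\ge2g-1+(k+1)s.$$
By (4.1), $\mathcal E_m$ is a direct summand of $(\widetilde{\mathcal Q}^*)^{\otimes q}\otimes N_L$. ∎

### 5.2. Reduction to a Picard bundle

Put $A=\operatorname{pr}_*\omega((k+1)D)$. This is a vector bundle of rank $(k+1)m+g-1$. A collection of principal parts with residue sum zero comes from a global meromorphic form. So there are exact sequences of vector bundles
$$0\to B\to A\to\mathcal Q\to0,\qquad0\to H^0(\omega)\otimes\mathcal O\to B\to\operatorname{pr}_*(\mathcal O(kD)/\mathcal O)\to0.\tag{5.3}$$

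**Lemma 5.2.** *Let $r=m-q-1$. Suppose that*
$$\operatorname{amp}\big({\textstyle\bigwedge^a}A\otimes\mathcal L_M\big)\le c$$
*whenever $a,b,c\geq0$, $a+b+c=r$ and $\deg M=d+kb$. Then $\mathcal E_m$ has no higher cohomology.*

*Proof.* For a vector bundle $\mathcal N$ on $C_m$ there is an exact sequence
$$H^i\big((\mathcal O\boxtimes\mathcal N)(kD)\big)\to H^i\big(\operatorname{pr}_*(\mathcal O(kD)/\mathcal O)\otimes\mathcal N\big)\to H^{i+1}(\mathcal O\boxtimes\mathcal N).$$
With (5.1) and (5.3), it gives
$$\operatorname{amp}(B\otimes\mathcal N)\le\max\Big\{\operatorname{amp}\mathcal N,\ 1+\max_z\operatorname{amp}\mathcal N(kX_z)\Big\}.$$
Iterating $n$ times, for $0\le n\le r$, yields
$$\operatorname{amp}\big(B^{\otimes n}\otimes{\textstyle\bigwedge^{r-n}}A\otimes\mathcal L_L\big)\le\max_{\substack{0\le b\le n\\ \deg M=d+kb}}\Big(b+\operatorname{amp}\big({\textstyle\bigwedge^{r-n}}A\otimes\mathcal L_M\big)\Big)\le n.$$
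Now $\operatorname{Sym}^nB$ is a summand of $B^{\otimes n}$. So the $n$-th term of the resolution of $\mathcal E_m$ given by (2.3) has $\operatorname{amp}\le n$. This implies $\operatorname{amp}\mathcal E_m=0$. ∎

**Lemma 5.3.** *Let $g\ge1$. The bundle $\bigwedge^aA\otimes\mathcal L_M$ has no higher cohomology if*
$$\deg M\ge(2k+1)m+(2k+2)(a+1)(g-1)+g.$$

*Proof.* On $C\times C$, the sum of the diagonal and $2g-2$ fibres of one projection is nef, since it meets each of its components nonnegatively. Pulling back to $C\times C^m$ shows that $D+(2g-2)h$ is nef on $C\times C_m$.

Let $D_1,\dots,D_a$ be the pullbacks of $D$ to $Y=C^a\times C_m$. By Künneth and Leray,
$$H^i(A^{\otimes a}\otimes\mathcal L_M)=H^i(Y,\omega_Y\otimes\mathcal H),$$
where, by (2.2),
$$\mathcal H\equiv(k+1)\sum_{j=1}^a\big(D_j+(2g-2)h\big)+(2k+1)\theta+\lambda h,$$
$$\lambda=\deg M-(2g-2)-(2k+1)(m+g-1)-a(k+1)(2g-2).$$
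The hypothesis says that $\lambda\ge1$. The first sum is nef and relatively ample over $C_m$, the class $\theta$ is nef, and $h$ is ample on $C_m$. So $\mathcal H$ is ample, and Kodaira vanishing applies. Finally, $\bigwedge^aA$ is a summand of $A^{\otimes a}$. ∎

**Proof of Theorem A.** The bound on $d$ implies $H^1(L)=0$ and the hypothesis of Lemma 5.1. So to prove $(*_p)$ it suffices to treat $i\le2q$, and hence $m\le3q+p$.

For these $m$, every $a\le m-q-1$ satisfies $a+1\le2q+p$. Lemmas 5.3 and 5.2 show that $\mathcal E_m$ has no higher cohomology. Theorem 4.1 gives $N_{q+1,p}$. Together with Lemma 5.1, it also gives $K_{n,j}(I)=0$ for $j>3q+1$. ∎

### 5.3. The case $k=1$

**Lemma 5.4.** *Let $k=1$, $g\ge1$, $0\le a\le m$ and $c\ge0$. If $\deg M\ge5g-5+4m-2a-c$, then $\operatorname{amp}(\bigwedge^aA\otimes\mathcal L_M)\le c$.*

*Proof.* By (5.3), (3.3) and (2.2),
$$\det A=\mathcal O(3\delta)\otimes N_\omega^{-1}=S_\omega^{-1}(4\delta).$$
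Put $s=\operatorname{rank}A-a=2m+g-1-a$ and $M'=M\otimes\omega^{-1}$. Then
$${\textstyle\bigwedge^a}A\otimes\mathcal L_M={\textstyle\bigwedge^s}A^*\otimes S_{M'}.$$
We have $A^*=R^1\operatorname{pr}_*\mathcal O(-2D)$ and $\operatorname{pr}_*\mathcal O(-2D)=0$. So $H^i$ of the displayed bundle is a summand of
$$H^{i+s}\big(C^s\times C_m,\ S_{M'}(-2D_1-\dots-2D_s)\big).$$

Let $R^l$ be the higher direct images of this line bundle on $C^s$. By Leray, it suffices to prove
$$\operatorname{codim}\operatorname{Supp}R^l\ge l-c\qquad(1\le l\le m).\tag{5.4}$$
Indeed, $H^j(R^l)$ then vanishes whenever $j+l>s+c$.

Over a point of $C^s$ with associated divisor $\eta$, the line bundle restricts to $S_{M'(-2\eta)}$. The degree of $M'(-2\eta)$ is
$$n=\deg M-4(m+g-1)+2a\ \ge\ g-1-c.$$
By (2.1) and base change, $R^l$ is supported where $M'(-2\eta)$ lies in
$$Y_l=\{P\in\operatorname{Pic}^n(C):h^1(P)\ge l\}.$$
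For $P\in Y_l$, the linear system $|\omega\otimes P^{-1}|\subset C_{2g-2-n}$ has dimension at least $l-1$. So $Y_l$ is empty or has dimension at most $2g-1-n-l$. Its codimension is therefore at least $l-c$.

On the open set of nonspecial $\eta$, the map $\eta\mapsto M'(-2\eta)$ has fibres of dimension $s-g$. So there the preimage of $Y_l$ has codimension at least $l-c$.

A special $\eta$ is contained in a canonical divisor. Such $\eta$ form a set of dimension at most $g-1$, and hence of codimension at least $s-g+1=2m-a\ge l$. This proves (5.4). ∎

**Proof of Theorem C.** We first show that
$$\mathcal E_m\text{ has no higher cohomology if } d\ge5g+3m+q-5.\tag{5.5}$$
We check the hypothesis of Lemma 5.2. For $a=0$, Lemma 5.3 requires only $\deg M\ge5g+3m-4$. For $a\ge1$, we have $2a+b+c\ge r+1=m-q$. Hence $d+b\ge5g-5+4m-2a-c$, and Lemma 5.4 applies.

Now use Lemma 5.1 for $i>2q$ and (5.5) for $m\le3q+p$. This gives $(*_p)$ for $d\ge5g+10q+3p-5$, which proves the first assertion.

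Next let $q=1$ and $d\ge5g+3p+2$. In $(*_p)$, the case $i=1$ has $m\le p+2$ and follows from (5.5). The cases $i\ge3$ follow from Lemma 5.1. It remains to prove that $H^2(\widetilde{\mathcal Q}^*\otimes N_L)=0$ for $m\le p+3$.

The proof of Lemma 5.1 shows that $H^2(\operatorname{pr}_*\mathcal O_{2D}\otimes N_L)=0$. By (5.2), it therefore suffices to show
$$H^1\big(D,(\omega\boxtimes N_L)|_D\big)=0 .$$
Identify $D$ with $C\times C_{m-1}$. The line bundle becomes $\big((\omega\otimes L)\boxtimes N_L\big)(-D_{12})$.

Let $\mathcal M=\ker(V\otimes\mathcal O_C\to L)$, which has rank $d-g$ and determinant $L^{-1}$. By (2.1), the direct image of our line bundle on $C$ is $\omega\otimes L\otimes\bigwedge^{m-1}\mathcal M$, and there are no higher direct images. By Serre duality, its $H^1$ is dual to $H^0(\bigwedge^{d-g-m+1}\mathcal M)$.

This group vanishes. Indeed $d-g-m+1\ge1$, and for $j\ge1$ the bundle $\bigwedge^j\mathcal M$ embeds in $\mathcal M\otimes\bigwedge^{j-1}V$, which has no sections. ∎

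## 6. Proof of Theorem B

Let $g=0$. Then $C_m=\mathbb P^m$, $\mathcal O(\delta)=\mathcal O(m-1)$, and $D$ is defined by the universal form $f=\sum_{i=0}^ma_it^i$. In (5.3), $A$ is a sum of copies of $\mathcal O(k+1)$, and
$$0\to\mathcal O\xrightarrow{\ f^k\ }\mathcal O(k)^{\oplus(km+1)}\to B\to0.\tag{6.1}$$
Put
$$r=m-q-1,\qquad\nu=d-(k+1)(r+2q).$$
By (2.3), $\mathcal E_m$ has a left resolution with terms $F_b=\bigwedge^{r-b}A\otimes\operatorname{Sym}^bB\otimes\mathcal L_L$, for $0\le b\le r$. By (6.1) there are exact sequences
$$0\to\mathcal O(\nu-b-k)^{\oplus}\to\mathcal O(\nu-b)^\oplus\to F_b\to0,\tag{6.2}$$
in which the left term is nonzero exactly when $b\ge1$.

We prove $(*_p)$ for all $p\ge0$ and $d\ge(k+1)p+(3k+2)q-2$.

**The range $1\le i\le q$.** If $H^i(\mathcal E_m)\ne0$, then $H^{i+b}(F_b)\ne0$ for some $b\le r$. Here $1\le i+b\le m-1$. By (6.2) we must have $i+b=m-1$ and $\nu-b-k\le-m-1$. This forces
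$$i=q,\qquad b=r,\qquad\nu\le k-q-2 .$$
But in the range of $(*_p)$ we have $r\le q+p-1$, and then the bound on $d$ gives $\nu\ge k-q-1$. Note that the vanishing for $1\le i<q$ holds for every $m$.

**The range $i\ge q+2$.** Put $n=d-m+1$, so that $N_L=\mathcal O(n)$. The dual of (2.3) gives a right resolution
$$0\to\mathcal E_m\to G^0\to\dots\to G^q\to0,\qquad G^b={\textstyle\bigwedge^{q-b}}A^*\otimes\operatorname{Sym}^bB^*\otimes\mathcal O(n).$$
By (6.1), each $G^b$ is the kernel of a surjection between sums of line bundles of degrees at least $n-(k+1)q\ge-m$. So $H^j(G^b)=0$ for $j\ge2$.

Hence $H^i(\mathcal E_m)=0$ for $i\ge q+2$ and every $m$. Moreover, $H^{q+1}(\mathcal E_m)$ is a quotient of $H^1(G^q)$.

**The case $i=q+1$.** Here $m\le2q+p+1$. Let $P=\mathbb C[a_0,\dots,a_m]$, and let $U\subset P_k$ be the span of the $km+1$ coefficients of $f^k$. Then
$$H^1(G^q)=\operatorname{coker}\big(\operatorname{Sym}^qU\otimes P_{n-qk}\to\operatorname{Sym}^{q-1}U\otimes P_{n-(q-1)k}\big).$$
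The polarization map $\operatorname{Sym}^qU\otimes\operatorname{Sym}^{q-1}U\to\operatorname{Sym}^{q-1}U\otimes\operatorname{Sym}^qU$ is bijective. Indeed, it is the $\mathfrak{sl}_2$ lowering operator from weight $1$ to weight $-1$ in $\operatorname{Sym}^{2q-1}(U\otimes\mathbb C^2)$. So the cokernel vanishes provided that
$$P_{n-(q-1)k}=U^q\cdot P_{n-(2q-1)k}.\tag{6.3}$$

We use the following fact, which is also contained in [RSWY]:
$$P_j=U\cdot P_{j-k}\qquad\text{for } j>(k-1)\lceil(m+1)/2\rceil .$$
To prove it, give $a_i$ weight $i^2$. Each monomial $a_i^sa_{i+1}^{k-s}$ is the unique term of least weight in the coefficient of $f^k$ that contains it. So $P/(U)$ is spanned by monomials in which any two consecutive exponents sum to at most $k-1$. Such monomials have degree at most $(k-1)\lceil(m+1)/2\rceil$.

In our range,
$$n-(2q-2)k\ \ge\ k(p+q+2)-2\ >\ (k-1)(p+q+1)\ \ge\ (k-1)\lceil(m+1)/2\rceil .$$
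Applying the fact $q$ times gives (6.3).

This proves $(*_p)$. Theorem 4.1 now gives $N_{q+1,p}$. With $p=0$, it also gives the assertion about the three rows.

**Sharpness.** Let $p\ge1$ and $d=(k+1)p+(3k+2)q-3$. Then $(*_0)$ holds. Take $m=2q+p$, so that $r=q+p-1\ge1$ and $\nu=k-q-2$.

By (6.2), the sheaves $F_0,\dots,F_{r-1}$ have no higher cohomology. On the other hand, $H^{m-1}(F_r)$ is a nonzero sum of copies of $H^m(\mathcal O(-m-1))$. Hence
$$K_{p-1,\,2q+1}(I)=H^q(\mathcal E_m)=H^{m-1}(F_r)\ne0 .\qquad∎$$

## 7. Proof of Theorem D

Put $m=p+q+1$, so that $K_{p,q+1}(I)=H^0(\mathcal E_m)$.

### 7.1. Rational curves

Use the notation of Section 6, with $r=p$. If $\nu\ge0$, then $\mathcal E_m$ is a nonzero quotient of $\mathcal O(\nu)^\oplus$, so it has a nonzero section.

If $\nu<0$, then (6.2) gives $H^b(F_b)=0$ for $0\le b\le r$, since $r\le m-2$. So $H^0(\mathcal E_m)=0$.

Thus for $g=0$ we have $K_{p,q+1}(I)\ne0$ if and only if $d\ge(k+1)(p+2q)$.

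### 7.2. The upper bound

By Lemma 3.1, $K_{p,q+1}(I)$ is the space of $F\in V^{\otimes m}$ with the following properties:

- $F$ is alternating in the first $p$ variables and symmetric in the others;
- $F$ vanishes to order $2k+2$ along $\Delta_{ij}$ for $p<i<j$;
- $F$ is killed by the Koszul differential, which is a linear combination of permutations of the variables.

Let $N=h^0(L)-1$. Choose a coordinate $t$ and a trivialization of $L$ at a general point of $C$. Then $V$ has a basis $t^j+O(t^{N+1})$, for $0\le j\le N$.

Expand a nonzero $F$ as a power series. Its lowest homogeneous part lies in $\langle1,t,\dots,t^N\rangle^{\otimes m}$ and has the same three properties. So it is a nonzero syzygy for the rational normal curve of degree $N$. By §7.1, $N\ge(k+1)(p+2q)$.

### 7.3. The lower bound

Let $g\ge1$. We construct a section of $\mathcal E_m$ by taking residues. Fix distinct points $o,o'\in C$. Let $c$ be the odd member of $\{k,k+1\}$, and put
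$$n_0=(k+1)g-k,\qquad M=L(-(k+1)g\,o').$$
On $C_p\times C_m$ (omit the first factor if $p=0$), consider the line bundle
$$\mathcal H=\big(S_{\omega(n_0o')}(-c\delta)\boxtimes\mathcal L_M\big)\big((k+1)D_{12}\big).$$

**Step 1. $\mathcal H$ has a section $\Omega$ that does not vanish at $(po,mo)$.**

Let $\theta_{u,v}$ be the pullback of the theta class under $(\eta,\xi)\mapsto u\eta+v\xi$. By the theorem of the cube,
$$\theta_{u,v}\equiv u^2\theta_1+uv\gamma+v^2\theta_2$$
for some class $\gamma$. Taking $u=v=1$ and using (2.2) gives $\gamma\equiv mh_1+ph_2-D_{12}$. Therefore
$$\mathcal H\equiv\big[c\theta_1-(k+1)\gamma+(2k+2)\theta_2\big]+c_1h_1+c_2h_2,$$
where
$$c_1=2g-2+n_0-c(p+g-1)+(k+1)m\ \ge\ 2g,$$
$$c_2=d-(k+1)(p+2q)-3(k+1)g\ \ge\ 2g.$$
The bracket equals
$$(k+1)(\theta_{1,-1}+\theta_{0,1})\ \text{ if } c=k+1,\qquad \theta_{1,-2}+(k-1)(\theta_{1,-1}+\theta_{0,1})\ \text{ if } c=k.$$

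Represent these classes by pullbacks of translates of the theta divisor that miss the point $(po,mo)$. Every element of $\operatorname{Pic}^0(C_p\times C_m)$ has the form $S_{P}\boxtimes S_{P'}$. So the remaining factor of $\mathcal H$ is $S_{P_1}\boxtimes S_{P_2}$ with $\deg P_i=c_i\geq 2g$, and it is globally generated. This gives $\Omega$.

**Step 2. The residues of $\Omega$ give a section of $\mathcal E_m$.**

Since $c$ is odd, $\Omega$ is alternating in the first $p$ variables. So it gives a section of $\bigwedge^pA'\otimes\mathcal L_M$, where
$$A'=\operatorname{pr}_*\big(\omega(n_0o')((k+1)D)\big).$$
Taking principal parts along $D$ defines a map $A'\to\widetilde{\mathcal Q}$ away from $X_{o'}$.

At a general point of $X_{o'}$, only one of the $m$ residues acquires a pole, and its order is at most $n_0+k=(k+1)g$. The same bound on the pole order therefore holds for the $p$-th exterior power of the map. We obtain a regular section $w$ of $\bigwedge^p\widetilde{\mathcal Q}\otimes\mathcal L_L$.

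Projecting along $\widetilde{\mathcal Q}\to\widetilde{\mathcal Q}/\mathcal OE\cong\mathcal Q$ gives a section of $\mathcal E_m$. It is nonzero if $E\wedge w\neq0$.

**Step 3. $E\wedge w\ne0$.**

In a coordinate centred at $o$,
$$\Omega=u(z,x)\prod_{i<j}(x_i-x_j)^{2k+2}\cdot\Psi_{p,m},\qquad\Psi_{p,n}=\frac{\prod_{a<b\le p}(z_a-z_b)^c}{\prod_{a\le p,\ i\le n}(z_a-x_i)^{k+1}}\,dz_1\cdots dz_p,$$
with $u(0,0)\neq0$. For $J=\{j_1<\dots<j_p\}$, let $R_J$ be the residue of $\Psi_{p,m}$ at $z_1=x_{j_1},\dots,z_p=x_{j_p}$.

Consider the coefficient of $e_1\wedge\dots\wedge e_{p+1}$ in $E\wedge w$, and scale all variables towards $0$. This shows that it suffices to prove
$$\sum_{j=1}^{p+1}(-1)^jR_{\{1,\dots,p+1\}\setminus\{j\}}\ne0.\tag{7.1}$$

Let $R_{p,n}(x_1,\dots,x_n)$ be the residue of $\Psi_{p,n}$ at $z_1=x_1,\dots,z_p=x_p$, with $R_{0,n}=1$. Suppose $n>p\ge1$, and put
$$e=c(p-1)-(k+1)(n-1)\le-2 .$$
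Substitute $z_1=x_1\zeta$ and let $x_1\to\infty$. Since $\operatorname{Res}_{\zeta=1}\zeta^e(\zeta-1)^{-k-1}d\zeta=\binom ek$, we get
$$R_{p,n}=x_1^{\,e+1-(k+1)p}\Big(\pm\tbinom ekR_{p-1,n-1}(x_2,\dots,x_n)+o(1)\Big).$$
As $e<0$, we have $\binom ek\ne0$. By induction, $R_{p,n}\ne0$ whenever $n>p$.

The same formula shows that the terms of (7.1) with $j\ge2$ are $o(x_1^{-(k+1)p})$. The term with $j=1$ is
$$x_1^{-(k+1)p}\big(\pm R_{p,m-1}(x_2,\dots,x_m)+o(1)\big),$$
and $R_{p,m-1}\ne0$ because $m-1>p$. This proves (7.1) and completes the proof of Theorem D. ∎

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[AFPRW] M. Aprodu, G. Farkas, Ş. Papadima, C. Raicu, J. Weyman, Koszul modules and Green's conjecture, *Invent. Math.* 218 (2019).

[AP] D. Agostini, J. Park, Determinantal ideals of secant varieties, arXiv:2510.01895.

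[C] J. Choe, Quadratic equations of tangent varieties via four-way tensors of linear forms, arXiv:2510.01908.

[EL] L. Ein, R. Lazarsfeld, The gonality conjecture on syzygies of algebraic curves of large degree, *Publ. Math. IHÉS* 122 (2015).

[ENP] L. Ein, W. Niu, J. Park, Singularities and syzygies of secant varieties of nonsingular projective curves, *Invent. Math.* 222 (2020).

[FWY] M. Feigin, Z. Wang, M. Yoshinaga, Integral expressions for derivations of multiarrangements, arXiv:2309.01287.

[M] C. Massri, Quadratic hulls of osculating varieties of rational normal curves, arXiv:2610.28499.

[OR] L. Oeding, C. Raicu, Tangential varieties of Segre–Veronese varieties, *Collect. Math.* 65 (2014).

[P] J. Park, Syzygies of tangent developable surfaces and K3 carpets via secant varieties, *Algebra Number Theory* 19 (2025); arXiv:2212.07584.

[PS] C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, *Publ. Math. IHÉS* 42 (1973).

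[RSWY] C. Raicu, S. Sam, J. Weyman, F. Yang, Powers of binary forms and derived Hermite reciprocity, arXiv:2602.15175.

[T] H. Terao, Multiderivations of Coxeter arrangements, *Invent. Math.* 148 (2002).

[V] C. Voisin, Green's generic syzygy conjecture for curves of even genus lying on a K3 surface, *J. Eur. Math. Soc.* 4 (2002).

[W1] J. Weyman, The equations of strata for binary forms, *J. Algebra* 122 (1989).

[W2] J. Weyman, Gordan ideals in the theory of binary forms, *J. Algebra* 161 (1993).
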